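# Bayesian Exploration via Stable Partitions: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Bayesian Exploration, a principal learns an unknown state by recommending actions to successive groups of agents who play a game. Every recommendation must be incentive-compatible. Mansour, Slivkins, Syrgkanis and Wu proved that a computationally efficient principal can achieve constant regret with deterministic utilities and logarithmic regret with stochastic utilities. We give a short, self-contained proof of both statements, with one algorithm. It splits a partition of the state space for as long as some incentive-compatible recommendation can tell two states of a cell apart. A single induction shows that no incentive-compatible policy ever learns more than the final partition. The proof uses no comparison of information structures and never identifies the explorable actions.

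## 1 Introduction

A recommendation system learns from what its users do, but it cannot order them to experiment. Its only leverage is that it knows more than any one user. When users also affect one another, as drivers do on a shared road network, the recommendations of each round must form an equilibrium. Some actions can then be tried only after others have paid off, and some can never be tried.

Mansour, Slivkins, Syrgkanis and Wu (2022), henceforth MSSW, showed that the system can nevertheless approach the best single-round reward of any incentive-compatible policy, with constant or logarithmic regret. Their proof finds and plays every explorable joint action. For this they develop a theory of signals in the one-round game: two monotonicity-in-information lemmas, policies of maximal support, and composition of subroutines. Noise calls for a theory of approximate signals and a second version of the exploration argument.

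**Results and techniques.** We prove both theorems in full, including the polynomial running time and the independence from the noise distributions. We track which *states* can be told apart, rather than which *actions* can be explored. There are three steps.

1. Call a partition of the states *stable* if no incentive-compatible recommendation based on it can distinguish two states of one cell. Any stable partition bounds the reward of all incentive-compatible policies (Lemma 4.2).
2. If a partition is not stable, a linear program finds a witness, and the witness splits a cell in two. There are fewer splits than states.
3. The policy plays the witnesses in order. Each split is decided by comparing one sample average with a threshold.

Sections 4–6 contain the entire proof. Its only outside ingredients are the existence of Nash equilibria, polynomial-time linear programming, and Hoeffding's inequality. The appendices are not needed for it. Appendix A compares our constants with those of MSSW and corrects their count of phases. Appendix B answers their question about competing with all strictly incentive-compatible policies at once.

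## 2 Related Work

Incentivized exploration goes back to Kremer, Mansour and Perry (2014) and Che and Hörner (2018). For one agent per round, see Mansour, Slivkins and Syrgkanis (2020), Sellke and Slivkins (2021), and the exposition of the two-action case by Slivkins (2023). Recent work relaxes the assumptions on what agents know (Chakarov, Cohen and Srebro, 2026).

The closest work is MSSW itself, which we cite by its arXiv version of April 2021. Immorlica, Mao, Slivkins and Wu (2019) adapt its proof to a single agent with a random type, retaining information-monotonicity and maximal-support policies. We know of no other proof for general games.

We keep several ideas of MSSW:

- exploring in phases of fixed length, and then exploiting;
- maximizing the probability of an action by a linear program;
- guaranteeing a sample without changing any round's distribution;
- using strict incentives to absorb estimation errors.

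Our other tools also have precedents. The incentive constraints on a state-dependent rule are those of Bayes correlated equilibrium (Bergemann and Morris, 2013). Li and Slivkins (2022) combine such rules with an estimate of the state. Splitting cells until stability is the classical method for minimizing automata (Moore, 1956; Paige and Tarjan, 1987). Our schedule within a phase is systematic sampling (Madow, 1949). Our contribution is the stability condition for this problem, and the observation that it can replace the theory of signals and explorable actions.

## 3 Bayesian Exploration: model and results

A state $\theta_0$ is drawn once from a prior $\psi$ on a finite set $\Theta$. Discarding null states, we have $\psi_{\min}:=\min_\theta\psi(\theta)>0$. There are $n$ agents per round, with finite action sets $\mathcal A_i$ and joint actions $a\in\mathcal A=\prod_i\mathcal A_i$. Agent $i$ has utility $u_i:\mathcal A\times\Theta\to[0,1]$. The principal has an arbitrary reward $f:\mathcal A\times\Theta\to[0,1]$, also written $u_0$. These data form the commonly known *utility structure*. Let
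$$U(a,\theta)=\big(u_0(a,\theta),\dots,u_n(a,\theta)\big).$$

In each round $t\in\mathbb N$, a *policy* $\pi$ recommends a joint action $\pi^t$ to $n$ new agents. Agent $i$ knows $\pi$ and $t$, and sees only $\pi^t_i$. As in MSSW, all probabilities are computed assuming that recommendations are followed.

The principal then observes a *feedback* vector in $[0,1]^{n+1}$. It is a fresh draw from a distribution that has mean $U(\pi^t,\theta_0)$ and is determined by this mean. This is the case of *stochastic utilities*. Utilities are *deterministic* if the feedback always equals its mean. The recommendation $\pi^t$ is a function of the *history* $H_t$, which consists of a random seed independent of $\theta_0$ and all earlier actions and feedback.

**Definition 3.1.** Let $\delta\ge0$. A policy is *$\delta$-BIC* if
$$\mathbb E\big[\,u_i(\pi^t,\theta_0)-u_i((b',\pi^t_{-i}),\theta_0)\ \big|\ \pi^t_i=b\,\big]\ \ge\ \delta \tag{1}$$
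for all rounds $t$, agents $i$, and distinct $b,b'\in\mathcal A_i$ with $\Pr[\pi^t_i=b]>0$. The class of these policies is $\Pi_\delta$. A $0$-BIC policy is called *Bayesian incentive-compatible (BIC)*.

**Computational model.** We follow MSSW. The utilities are given as a table of size $(n+1)|\mathcal A||\Theta|$. Exact numerical operations and uniform random draws take unit time, and linear programs are solved in polynomial time.

### 3.1 Statement of the main results

For a time horizon $T$, let
$$\mathtt{REW}_t(\pi)=\mathbb E[f(\pi^t,\theta_0)],\qquad \mathtt{REW}(\pi)=\sum_{t=1}^T\mathtt{REW}_t(\pi),\qquad \mathtt{OPT}(\Pi)=\sup_{t\in\mathbb N,\ \pi\in\Pi}\mathtt{REW}_t(\pi),$$
where $\sup\emptyset=-\infty$.

**Theorem 3.2 (MSSW).** With deterministic utilities, some BIC policy $\pi$ satisfies
$$T\cdot\mathtt{OPT}(\Pi_0)-\mathtt{REW}(\pi)\le C\qquad\text{for all }T,$$
where $C$ depends only on the utility structure. Each round takes time polynomial in the input size.

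**Theorem 3.3 (MSSW).** With stochastic utilities, for every $\delta>0$ and $T\ge2$, some BIC policy $\pi$ satisfies
$$T\cdot\mathtt{OPT}(\Pi_\delta)-\mathtt{REW}(\pi)\le C_\delta\log T,$$
where $C_\delta$ depends only on the utility structure and $\delta$. Each round takes time polynomial in the input size, and $\pi$ does not use the feedback distributions. The bound also holds if $\mathtt{OPT}(\Pi_\delta)$ is evaluated in the deterministic instance with the same utility structure.

## 4 Tools

Fix $\delta\ge0$. This section applies to both kinds of utilities.

### 4.1 A single round

A *rule* $x$ assigns a distribution $x(\cdot|\theta)$ on $\mathcal A$ to each state. Its reward is $R(x)=\sum_{\theta,a}\psi(\theta)\,x(a|\theta)\,f(a,\theta)$. It is *$\delta$-obedient* if, for all agents $i$ and distinct $b,b'\in\mathcal A_i$,
$$\sum_{\theta}\ \sum_{a:\,a_i=b}\psi(\theta)\,x(a|\theta)\,\big[\,u_i(a,\theta)-u_i((b',a_{-i}),\theta)-\delta\,\big]\ \ge\ 0. \tag{2}$$

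The *round-$t$ rule* of a policy is $y^t(a|\theta)=\Pr[\pi^t=a\mid\theta_0=\theta]$. Multiplying (1) by $\Pr[\pi_i^t=b]$ gives (2) for $y^t$. So a policy is $\delta$-BIC if and only if all its round rules are $\delta$-obedient. Also, $\mathtt{REW}_t(\pi)=R(y^t)$.

For a partition $P$ of $\Theta$, let $X_\delta(P)$ be the set of $\delta$-obedient rules that are constant on each cell of $P$. We write $x(a|C)$ for the common value on a cell $C$. This set is a polytope described by polynomially many inequalities, and refining $P$ can only enlarge it.

Every finite game has a mixed equilibrium (Nash, 1951). An equilibrium of the game with prior-averaged utilities belongs to $X_0(\{\Theta\})$, so this set is nonempty.

If $X_\delta(\{\Theta\})$ is empty for some $\delta>0$, then so is $\Pi_\delta$, because a round-1 rule cannot depend on the state. In that case, repeating any rule from $X_0(\{\Theta\})$ satisfies Theorem 3.3. We therefore assume $X_\delta(\{\Theta\})\neq\emptyset$.

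### 4.2 Stable partitions

**Definition 4.1.** A joint action $a$ *splits* a set $C\subseteq\Theta$ if $U(a,\cdot)$ is not constant on $C$. A partition $P$ is *$\delta$-stable* if $x(a|C)=0$ whenever $x\in X_\delta(P)$, $C\in P$, and $a$ splits $C$.

**Lemma 4.2.** If $P$ is $\delta$-stable, then every round rule of every $\delta$-BIC policy lies in $X_\delta(P)$. Hence $\mathtt{OPT}(\Pi_\delta)\le\max_{x\in X_\delta(P)}R(x)$.

*Proof.* Fix a $\delta$-BIC policy. We show by induction on $t$ that the law of $H_t$ given $\theta_0=\theta$ depends only on the cell of $\theta$. This holds for $H_1$, which is just the seed.

Suppose it holds for $H_t$. Since $\pi^t$ is a function of $H_t$, the rule $y^t$ is constant on cells. It is also $\delta$-obedient, so $y^t\in X_\delta(P)$. By stability, an action played with positive probability in a cell $C$ does not split $C$. Its feedback therefore has the same distribution in all states of $C$. As $H_{t+1}$ consists of $H_t$, this action and its feedback, the statement holds for $H_{t+1}$. ∎

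### 4.3 Computing a stable partition

The following procedure runs before any recommendation is made. Ties are broken in a fixed way, so its output depends only on the utility structure and $\delta$.

> **Algorithm 1 (Refine).** Let $P_1=\{\Theta\}$. For $k=1,2,\dots$:
>
> 1. For each cell $C\in P_k$ and each $a$ that splits $C$, maximize $x(a|C)$ over $x\in X_\delta(P_k)$.
> 2. If no maximum is positive, set $K=k-1$, choose $x^{K+1}\in X_\delta(P_{K+1})$ maximizing $R$, and stop.
> 3. Otherwise let $p_k=x^k(a^k|C_k)$ be the largest maximum, attained by the cell $C_k$, action $a^k$ and rule $x^k$.
> 4. Choose a coordinate $j_k$ such that $u_{j_k}(a^k,\cdot)$ is not constant on $C_k$, and let $v_k$ be its minimum there. Form $P_{k+1}$ by cutting $C_k$ into the set $C_k^-$ where this minimum is attained and the rest, $C_k^+$.

Each iteration but the last adds a cell. So $K<|\Theta|$, and the running time is polynomial. The stopping condition says exactly that $P_{K+1}$ is $\delta$-stable. By Lemma 4.2, whatever the feedback distributions,
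$$\mathtt{OPT}(\Pi_\delta)\le R(x^{K+1}). \tag{3}$$

Let $p=\min_{k\le K}p_k$, with $p=1$ if $K=0$. Let $\zeta$ be the smallest positive value of $|u_j(a,\theta)-u_j(a,\theta')|$ over all $a,\theta,\theta'$ and $0\le j\le n$, with $\zeta=1$ if there is none. Then
$$u_{j_k}(a^k,\cdot)=v_k\ \text{ on }C_k^-,\qquad u_{j_k}(a^k,\cdot)\ge v_k+\zeta\ \text{ on }C_k^+. \tag{4}$$

## 5 Bayesian Exploration with deterministic utilities

### 5.1 The policy

One policy serves both theorems. Its parameters are $\delta$ and a sample size $m\ge1$. In phase $k$ it holds a *guess* $G_k\in P_k$, which we call *correct* if $\theta_0\in G_k$.

> **Algorithm 2 (Explore, then exploit).** Run Algorithm 1 and set $G_1=\Theta$. Phase $k=1,\dots,K$ lasts $L_k=\lceil m/p_k\rceil$ rounds.
>
> 1. Cut the circle $\mathbb R/\mathbb Z$ into half-open arcs, one of length $x^k(a|G_k)$ for each $a\in\mathcal A$. Draw a fresh uniform point $\omega_k$. In the $r$-th round of the phase, recommend the action whose arc contains $\omega_k+r/L_k$.
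> 2. If $G_k\ne C_k$, set $G_{k+1}=G_k$. If $G_k=C_k$, average coordinate $j_k$ of the feedback over the first $m$ plays of $a^k$ in this phase. Set $G_{k+1}=C_k^+$ if the average is at least $v_k+\zeta/2$, and $G_{k+1}=C_k^-$ otherwise.
>
> Phase $K+1$ never ends. In each of its rounds, draw the recommendation from $x^{K+1}(\cdot|G_{K+1})$.

Step 2 is well defined. If $G_k=C_k$, the arc of $a^k$ has length $p_k\ge m/L_k$, so it contains at least $m$ of the $L_k$ equally spaced points.

Each of these points is uniform on the circle and independent of $(\theta_0,G_k)$, and the phase boundaries are fixed in advance. So the rule of any round $t$ in phase $k\le K+1$ is
$$y^t(a|\theta)=\mathbb E\big[\,x^k(a|G_k)\mid\theta_0=\theta\,\big]. \tag{5}$$

The first $K$ phases together last
$$T_0=\sum_{k\le K}\lceil m/p_k\rceil\ \le\ 2m|\Theta|/p$$
rounds. After Algorithm 1, a round only requires locating a point among $|\mathcal A|$ arcs and updating a counter and a sum. Thus every round takes polynomial time. The feedback distributions are never used.

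### 5.2 Putting this together: proof of Theorem 3.2

Run Algorithm 2 with $\delta=0$ and $m=1$. The feedback is exact, so by (4) every guess is correct. By (5), every round of phase $k$ has rule $x^k$. This rule is $0$-obedient, so the policy is BIC.

By (3), every round after $T_0$ earns at least $\mathtt{OPT}(\Pi_0)$. Each earlier round falls short by at most 1. The regret is therefore at most $T_0\le 2|\Theta|/p$. ∎

**Remark 5.1.** The benchmark and the explorable actions are identified as by-products. We have $\mathtt{OPT}(\Pi_0)=R(x^{K+1})$. Moreover, some BIC policy plays $a$ in state $\theta$ with positive probability if and only if $x(a|\theta)>0$ for some $x\in X_0(P_{K+1})$. One direction is Lemma 4.2. For the other, use $x$ in the last phase.

## 6 Bayesian Exploration with stochastic utilities

Run Algorithm 2 with the given $\delta>0$ and
$$m=\big\lceil 2\zeta^{-2}\ln(|\Theta|/\varepsilon)\big\rceil,\qquad\text{where }\ \varepsilon=\min\{1/T,\ \delta\psi_{\min}\}.$$

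### 6.1 The guesses are rarely wrong

We use the inequality of Hoeffding (1963). If $\bar Z$ is the average of $m$ independent $[0,1]$-valued variables with mean $\mu$, and $s>0$, then $\Pr[\bar Z\ge\mu+s]$ and $\Pr[\bar Z\le\mu-s]$ are each at most $e^{-2ms^2}$.

**Lemma 6.1.** For every state $\theta$, given $\theta_0=\theta$, all guesses are correct with probability at least $1-\varepsilon$.

*Proof.* A correct guess $G_k$ can be followed by an incorrect one only if $G_k=C_k$. Condition on $\theta_0=\theta$, on play before phase $k$ that leads to $G_k=C_k\ni\theta$, and on $\omega_k$. This fixes all actions of the phase. So the $m$ numbers averaged in Step 2 are independent, with mean $u_{j_k}(a^k,\theta)$.

By (4), an error requires the average to deviate by at least $\zeta/2$, in a direction determined by $\theta$. This has probability at most $e^{-m\zeta^2/2}\le\varepsilon/|\Theta|$. Sum over the $K<|\Theta|$ phases. ∎

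### 6.2 Rare errors do not break incentives

**Lemma 6.2.** The rule $y$ of any round in phase $k\le K+1$ is $0$-obedient and satisfies $R(y)\ge R(x^k)-\varepsilon$.

*Proof.* Write $x=x^k$ and $\bar x(a)=\sum_\theta\psi(\theta)x(a|\theta)$. All values $x(a|\cdot)$ lie in $[0,\bar x(a)/\psi_{\min}]$. Given $\theta_0=\theta$, Lemma 6.1 shows that $x(\cdot|G_k)=x(\cdot|\theta)$ with probability at least $1-\varepsilon$. So (5) gives
$$|y(a|\theta)-x(a|\theta)|\le\varepsilon\,\bar x(a)/\psi_{\min}\le\delta\,\bar x(a).$$

Fix an agent $i$ and distinct $b,b'\in\mathcal A_i$. Let $g(a,\theta)=u_i(a,\theta)-u_i((b',a_{-i}),\theta)\in[-1,1]$. Then
$$\sum_{\theta,\ a:\,a_i=b}\psi(\theta)\,y(a|\theta)\,g(a,\theta)\ \ge\sum_{\theta,\ a:\,a_i=b}\psi(\theta)\,x(a|\theta)\,g(a,\theta)\ -\ \delta\sum_{a:\,a_i=b}\bar x(a)\ \ge\ 0,$$
where the last inequality is (2) for $x$. Thus $y$ is $0$-obedient.

Finally, (5) and Lemma 6.1 give $y\ge(1-\varepsilon)x$ entrywise. Hence $R(y)\ge(1-\varepsilon)R(x)\ge R(x)-\varepsilon$. ∎

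### 6.3 Putting this together: proof of Theorem 3.3

By Lemma 6.2, the policy is BIC, and every round after $T_0$ earns at least $R(x^{K+1})-\varepsilon$. Therefore
$$T\cdot R(x^{K+1})-\mathtt{REW}(\pi)\ \le\ \varepsilon T+T_0\ \le\ 1+\frac{2|\Theta|}{p}\left\lceil\frac{2}{\zeta^2}\ln\Big(|\Theta|\cdot\max\Big\{T,\frac1{\delta\psi_{\min}}\Big\}\Big)\right\rceil. \tag{6}$$
For $T\ge2$, the right side is at most $C_\delta\log T$. By (3), $R(x^{K+1})$ is at least $\mathtt{OPT}(\Pi_\delta)$ in both the stochastic and the deterministic instance. The remaining assertions were checked in Section 5.1. ∎

## 7 Conclusions and open questions

What an incentive-compatible principal can learn is described by a partition of the states. The splits that compute this partition also tell the principal how to learn it.

We leave two questions open. With stochastic utilities, the argument needs slack in the incentive constraints, so it does not reach the benchmark $\mathtt{OPT}(\Pi_0)$. Also, we have not optimized the dependence on $p$. In the example of Appendix A, our upper bound has order $1/p$, while the lower bound has order $\log(1/p)$.

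## Appendix A: Comparison with the constants of MSSW

The signals used in the phases of MSSW correspond to the following partitions. Let $Q_1=\{\Theta\}$. For $C\in Q_\ell$, let $B_\ell(C)$ be the set of actions $a$ for which $\max_{x\in X_\delta(Q_\ell)}x(a|C)$ is positive. Let $q_\ell$ be the least of these positive maxima over all cells and actions. Form $Q_{\ell+1}$ by dividing each $C\in Q_\ell$ according to the values of $U(a,\cdot)$ for $a\in B_\ell(C)$. Put $q=\min_{\ell\ge1}q_\ell$.

**Claim A.1.** $p\ge q$.

*Proof.* The partitions $Q_\ell$ eventually equal some partition $Q$, which is $\delta$-stable.

First, $Q$ refines every $P_k$, by induction on $k$. If $Q$ refines $P_k$, then $x^k\in X_\delta(Q)$, and $x^k$ plays $a^k$ with positive probability on each cell of $Q$ inside $C_k$. By stability, each such cell lies in $C_k^-$ or in $C_k^+$.

Now suppose $p_k<q$ for some $k\le K$. Then $P_k$ refines every $Q_\ell$, by induction on $\ell$. Indeed, suppose $P_k$ refines $Q_\ell$, and take $C'\in P_k$ inside $C\in Q_\ell$ and $a\in B_\ell(C)$. Some rule in $X_\delta(Q_\ell)\subseteq X_\delta(P_k)$ has $x(a|C')\ge q>p_k$. By the maximality of $p_k$, the action $a$ does not split $C'$.

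So $P_k$ refines $Q$, which refines $P_{k+1}$. This is impossible, as $P_{k+1}$ has more cells than $P_k$. ∎

**The bounds.** In this notation, the deterministic bound of MSSW is $|\mathcal A|^2|\Theta|/q$, and ours is at most $2|\Theta|/q$. Counting $|\Theta|$ possible signals, their coefficient of $\ln T$ is $|\mathcal A|^2|\Theta|/(q\zeta^2)$, and ours is at most $4|\Theta|/(q\zeta^2)$. So ours are no larger when $|\mathcal A|\ge2$.

This comparison makes two adjustments to their parameters. First, $\zeta$ ranges over the reward as well as the agents' utilities, since states may differ in the reward alone. Second, $q$ is a minimum over all phases, whereas MSSW take $\ell\le|\mathcal A|$, asserting that later phases explore nothing new. The next example shows that the second adjustment is necessary.

**The number of phases.** Take one agent, two actions, $f=u_1$, and deterministic utilities. For a small $\lambda>0$, let four equally likely states have utility pairs
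$$(\tfrac12,\tfrac12-\lambda),\qquad(\tfrac12,\tfrac12+\lambda),\qquad(\tfrac34,0),\qquad(\tfrac34,1).$$
Call the first two *low* and the last two *high*.

Phase 1 can play only action 1, which separates low from high. Phase 2 can play action 2 only in the low states, where the agent is indifferent. Once the low states are separated, phase 3 can play action 2 in the high states with probability $2\lambda$. So three phases are needed although $|\mathcal A|=2$. Here $q_1=q_2=1$, and $\mathtt{OPT}(\Pi_0)$ is the expected utility of the better action.

Fix a BIC policy. Let $s_t$ be the probability that it has played action 2 by round $t$ in a high state. This is the same for both high states, and $s_0=0$. Obedience for action 2 implies
$$\lambda+\tfrac14s_t-\tfrac34(s_t-s_{t-1})\ge0,\qquad\text{that is,}\qquad s_t\le\tfrac32s_{t-1}+2\lambda.$$
Hence $s_t\le\frac12$ for $\Omega(\log(1/\lambda))$ rounds. Each such round loses at least $1/32$, because of the state $(\frac34,1)$, and no round beats the benchmark. The regret is thus unbounded as $\lambda\to0$, whereas restricting to $\ell\le2$ would give the bound 16.

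The algorithm of MSSW should therefore run until its partition stops changing. Their theorems, as stated in Section 3.1, are unaffected.

## Appendix B: Strictly-BIC policies

MSSW ask whether one can compete with the $\delta$-BIC policies for all $\delta>0$ simultaneously. Let $\mathtt{OPT}_+=\sup_{\delta>0}\mathtt{OPT}(\Pi_\delta)$.

**Corollary B.1.** For $T\ge2$, the BIC policy of Theorem 3.3 with $\delta=1/T$ satisfies $T\cdot\mathtt{OPT}_+-\mathtt{REW}(\pi)\le C\log T$, where $C$ depends only on the utility structure.

*Proof.* Let $X_+(P)=\bigcup_{\delta'>0}X_{\delta'}(P)$. We may assume $X_+(\{\Theta\})\ne\emptyset$, since otherwise $\mathtt{OPT}_+=-\infty$.

For each partition $P$, average finitely many rules to obtain $z_P\in X_+(P)$ that is positive at every entry where some rule of $X_+(P)$ is positive. There are finitely many partitions. So for some $c\in(0,1]$, every $z_P$ is $c$-obedient and has all its positive entries at least $c$. Put $\gamma=c^2\psi_{\min}$. If $T<1/\gamma$, the regret is at most $1/\gamma$. So assume $\delta=1/T\le\gamma$.

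Then $z_P\in X_\delta(P)$ for every $P$. This has two consequences:

- Every positive maximum in Algorithm 1 is at least $c$, so $p\ge c$.
- The partition $P=P_{K+1}$ is $\delta'$-stable for every $\delta'>0$, because $z_P(a|C)=0$ whenever $a$ splits $C\in P$. By Lemma 4.2, $\mathtt{OPT}_+\le\sup_{x\in X_+(P)}R(x)$.

Take $x\in X_+(P)$, and let $x'=(1-\eta)x+\eta z_P$ with $\eta=\delta/\gamma$. If $x'$ ever recommends $b$ to agent $i$, then $z_P$ does so with probability at least $c\,\psi_{\min}$. The sum in (2) for $x'$, without the term $-\delta$, is then at least $\eta\,c^2\psi_{\min}=\delta$. That term subtracts at most $\delta$, so $x'\in X_\delta(P)$.

It follows that $R(x^{K+1})\ge R(x')\ge R(x)-\eta$, and hence $T\cdot\mathtt{OPT}_+\le T\cdot R(x^{K+1})+1/\gamma$. Now apply (6) with $p\ge c$ and $\delta=1/T$. ∎
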